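\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\ad{\mathrm{ad}}
\newcommand\tr{\mathrm{tr}\,}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\sg{\sigma}
\newcommand\lm{\lambda}
\newcommand\ph{\varphi}
\newcommand{\qu}{\frac{1}{4}}
\newcommand{\thi}{\frac{1}{32}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\renewcommand{\arraystretch}{1.5}

\title{Common neighbours in algebras of Monster type and sharp bounds
attained by the Fischer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

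\begin{document}
\maketitle

\begin{abstract}
Axial algebras of Monster type $(\qu,\thi)$ axiomatize the Griess algebras
generated by Ising vectors. In a vertex operator algebra with a positive
definite form, Lam and Yamauchi showed that the Ising vectors forming a $2A$
pair with both members of a given $3A$ pair give rise to a $3$-transposition
group. For the Moonshine module this group is $Fi_{23}$. Yamauchi asked
whether the construction extends to axial algebras.

We show that it does, for all algebras of Monster type $(\qu,\thi)$ in
characteristic zero, with no Frobenius form and no $2A$-axiom. When there is
a positive definite Frobenius form, we prove that every class arising in the
construction has at most $31671$ elements, and that equality characterizes
$Fi_{23}$. Fixing one more axis gives the bound $3510$, which characterizes
$Fi_{22}$. Both numbers are computed from the fusion law and positivity,
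without using the classification of $3$-transposition groups.
\end{abstract}

\section{Introduction}

An axial algebra is a commutative algebra, usually not associative, generated
by idempotents whose eigenspaces multiply according to a fixed table. The
motivating example is the Griess algebra of the Monster group. Its generating
idempotents, the $2A$-axes studied by Conway \cite{c} and Norton \cite{n},
obey the fusion law $\cM(\qu,\thi)$ in Table \ref{law}.
\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\ast$&$1$&$0$&$\qu$&$\thi$\\
\hline\hline
$1$&$1$&&$\qu$&$\thi$\\
\hline
$0$&&$0$&$\qu$&$\thi$\\
\hline
$\qu$&$\qu$&$\qu$&$1,0$&$\thi$\\
\hline
$\thi$&$\thi$&$\thi$&$\thi$&$1,0,\qu$\\
\hline
\end{tabular}
\end{center}
\caption{Fusion law $\cM(\qu,\thi)$}\label{law}
\end{table}
Miyamoto \cite{mi} found the same law for Ising vectors in vertex operator
algebras (VOAs), and he attached to each such vector $a$ an automorphism
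$\tau_a$ of order at most two. Sakuma \cite{s} then showed that, when the VOA
carries a positive definite form, a pair of Ising vectors has one of the nine
types
$$1A,\ 2A,\ 2B,\ 3A,\ 3C,\ 4A,\ 4B,\ 5A,\ 6A$$
that occur in the Griess algebra.

Since then, the theory has been gradually detached from VOAs. Ivanov \cite{i}
introduced Majorana algebras, and Sakuma's theorem was proved for them by
Ivanov, Pasechnik, Seress, and Shpectorov \cite{ipss}. Hall, Rehren, and
Shpectorov \cite{hrs} defined axial algebras and removed the positivity
assumption, and Franchi, Mainardis, and Shpectorov \cite{fms} removed the
form altogether. It is natural to ask which other features of the Monster
follow from Table \ref{law}.

One such feature is the presence of the Fischer groups. Call two axes
\emph{neighbours} if they form a pair of type $2A$, and write
$\cN(a_1,\ldots,a_m)$ for the set of common neighbours of axes
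$a_1,\ldots,a_m$. If $(a,b)$ is a pair of type $3A$ in the Griess algebra,
then the centralizer of $\la\tau_a,\tau_b\ra\cong S_3$ in the Monster is
$Fi_{23}$, and its $31671$ transpositions are the involutions $\tau_x$ with
$x\in\cN(a,b)$. Lam and Yamauchi \cite{ly}, continuing their work with H\"ohn
\cite{hly}, proved that the $3$-transposition property of these involutions
is a general fact: it holds in every real VOA of Moonshine type with a
positive definite form. Yamauchi \cite[Problem 6.3]{y} asked whether this
construction can be generalized to axial algebras, viewed as an
axiomatization of the Griess algebras generated by Ising vectors.

There is an obvious obstacle. Neighbours $a$ and $x$ generate a
$3$-dimensional algebra with a third distinguished idempotent,
$$a\circ x:=a+x-8ax.$$
In a VOA, this idempotent again corresponds to an Ising vector, and its
involution is $\tau_a\tau_x$. This property, known as the $2A$-axiom, is not
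part of the definition of an axial algebra. We avoid it by working in the
fixed subalgebra of $\tau_a$, where $a\circ x$ is always an axis. (The
technique of turning an idempotent into a primitive axis by passing to the
fixed subalgebra of an involution also underlies the flip construction of
Galt, Joshi, Mamontov, Shpectorov, and Staroletov \cite{gjmss}.)

Throughout the paper, the ground field has characteristic zero and an
\emph{axis} is a primitive axis for the law $\cM(\qu,\thi)$. Our first
result answers Yamauchi's question for this law.

\begin{theorem}\label{main transpositions}
Suppose that $(a,b)$ is a pair of axes of type $3A$ in a commutative algebra.
Then any two distinct axes in $\cN(a,b)$ form a pair of type $2A$ or $3A$. In
particular, the non-identity automorphisms $\tau_x$, $x\in\cN(a,b)$, form a
normal set of $3$-transpositions in the group they generate.
\end{theorem}

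The next question is which groups arise in this way. Join two axes when they
form a pair of type $3A$, and call the connected components of $\cN(a,b)$ its
\emph{classes}. They are the orbits of the group in Theorem
\ref{main transpositions}. For $e\in\cN(a,b)$, the classes of $\cN(a,b,e)$
are defined in the same way. For a class $D$, we set
$G_D:=\la\tau_x\mid x\in D\ra$.

There are many infinite series of $3$-transposition groups, and our algebra
may have any dimension, finite or infinite. Nevertheless, positivity alone
forces the example from the Monster to be the largest one.

\begin{theorem}\label{main bound}
Suppose that $(a,b)$ is a pair of axes of type $3A$ in a real commutative
algebra with a positive definite Frobenius form.
\begin{enumerate}
\item[(a)] Every class $D$ of $\cN(a,b)$ satisfies $|D|\leq 31671$. If
equality holds then $G_D/Z(G_D)\cong Fi_{23}$.
\item[(b)] For $e\in\cN(a,b)$, every class $D$ of $\cN(a,b,e)$ satisfies
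$|D|\leq 3510$. If equality holds then $G_D/Z(G_D)\cong Fi_{22}$.
\end{enumerate}
Both bounds are attained in the Griess algebra.
\end{theorem}

The theorem applies to all Majorana algebras and to the VOAs considered in
\cite{ly}. To our knowledge, it is new in these settings too. The proof shows
that every eigenvalue of the graph on $D$, other than its valency, lies in
the interval $[-352,8]$ in case (a) and in $[-64,8]$ in case (b). A trace
computation, in the spirit of the linear programming bounds of \cite{dgs},
then produces the numbers $31671$ and $3510$. Fischer's classification is
used only to name the group in the case of equality.

The idea of restricting a $3$-transposition group through the positivity of a
Gram matrix is due to Matsuo \cite{ma}, and it was developed by Hall and
Shpectorov \cite{hs}. There it gives a bound on the least eigenvalue, which
leaves infinitely many groups. Here we have bounds at both ends of the
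spectrum, and both are exact for the Fischer groups.

The paper is organized as follows. Section \ref{axial} contains the
background. In Section \ref{one}, we find the possible types of two
neighbours of one axis. In Section \ref{two}, we add the second axis and
prove Theorem \ref{main transpositions}. The eigenvalue inequalities are
derived in Section \ref{inequalities}, and Theorem \ref{main bound} is proved
in Section \ref{bounds}, which ends with some open questions.

\section{Axial algebras}\label{axial}

In this section, $A$ is a commutative algebra over a field $\F$ of
characteristic zero. We will never need $A$ to be generated by axes, and this
will allow us to apply our results to fixed subalgebras.

\subsection{Axes and their involutions}

For $a\in A$ and $\lm\in\F$, let $A_\lm(a)$ be the $\lm$-eigenspace of the
map $\ad_a:v\mapsto av$.

\begin{definition}
A non-zero idempotent $a\in A$ is an \emph{axis} if
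$$A=A_1(a)\oplus A_0(a)\oplus A_\qu(a)\oplus A_\thi(a),\qquad A_1(a)=\F a,$$
and $A_\lm(a)A_\mu(a)\subseteq\bigoplus_{\nu\in\lm\ast\mu}A_\nu(a)$ for all
$\lm,\mu$, with $\ast$ as in Table \ref{law}.
\end{definition}

We write the component of $v\in A$ in $A_1(a)$ as $\ph_a(v)a$. The
\emph{Miyamoto involution} $\tau_a$ is the automorphism of $A$ that negates
$A_\thi(a)$ and fixes the other three eigenspaces. Its fixed subalgebra is
$$A^a:=A_1(a)\oplus A_0(a)\oplus A_\qu(a).$$
By Table \ref{law}, the linear map $\sg_a$ that negates $A_\qu(a)$ and fixes
$A_1(a)\oplus A_0(a)$ is an automorphism of $A^a$.

An axis of $A$ is also an axis of every subalgebra containing it, and the
corresponding maps $\ph_a$, $\tau_a$, and $\sg_a$ are obtained by
restriction. If $g$ is an automorphism then $a^g$ is an axis and
$\tau_{a^g}=g^{-1}\tau_ag$.

\subsection{Norton--Sakuma algebras}

The \emph{sequence} of a pair of axes $(x_0,x_1)$ is the family of axes
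$x_i$, $i\in\Z$, defined by $x_{i+1}=x_{i-1}^{\tau_{x_i}}$. We need the
following form of Sakuma's theorem. The classification in this generality is
in \cite{fms}, and the structure constants are those of
\cite[Table 3]{ipss}.

\begin{theorem}[\cite{s,ipss,hrs,fms}]\label{sakuma}
Any two axes $x_0,x_1\in A$ generate one of the nine Norton--Sakuma algebras.
If its type is $NX$, then $x_i=x_j$ if and only if $i\equiv j\pmod N$, and
$\ph_{x_0}(x_1)=\ph_{x_1}(x_0)$ is as in Table \ref{values}. Moreover, the
following hold.
\begin{enumerate}
\item[(a)] In type $2B$, $x_0x_1=0$.
\item[(b)] In type $2A$, the idempotents $x_0$, $x_1$, and $z=x_0\circ x_1$
form a basis, and all their permutations are automorphisms. We have
$z=x_1^{\sg_{x_0}}$ and $x_1+z-\qu x_0\in A_0(x_0)$.
\item[(c)] In type $3A$, there is an idempotent $u$ such that, for all $i$,
$$x_ix_{i+1}=\tfrac1{32}(2x_i+2x_{i+1}+x_{i+2})-\tfrac{135}{2048}u.$$
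\item[(d)] In type $4A$, the pair $(x_0,x_2)$ has type $2B$.
\item[(e)] In type $4B$, the pairs $(x_i,x_{i+2})$ have type $2A$, the
element $z=x_i\circ x_{i+2}$ does not depend on $i$, and
$$x_0x_1=\tfrac1{64}(x_0+x_1-x_2-x_3+z).$$
\item[(f)] In type $6A$, the pairs $(x_i,x_{i+2})$ have type $3A$, all with
the same $u$. The pairs $(x_i,x_{i+3})$ have type $2A$, and
$z=x_i\circ x_{i+3}$ does not depend on $i$. Also, $zu=0$ and
$$x_ix_{i+1}=\tfrac1{64}(x_i+x_{i+1}-x_{i+2}-x_{i+3}-x_{i+4}-x_{i+5}+z)
+\tfrac{45}{2048}u.$$
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|}
\hline
Type&$1A$&$2A$&$2B$&$3A$&$3C$&$4A$&$4B$&$5A$&$6A$\\
\hline
$\ph_{x_0}(x_1)$&$1$&$\frac18$&$0$&$\frac{13}{256}$&$\frac1{64}$&
$\frac1{32}$&$\frac1{64}$&$\frac3{128}$&$\frac5{256}$\\
\hline
\end{tabular}
\end{center}
\caption{Projections in the Norton--Sakuma algebras}\label{values}
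\end{table}

We call $N$ the \emph{period} of the pair. In (e) and (f), we call $z$ the
\emph{centre} of the pair, and in (c) and (f), we call $u$ its
\emph{$3A$-vector}. Note that $\tau_{x_0}$ fixes $x_1$ exactly when the
period is at most two. In particular, if $a$ and $x$ are neighbours then
$a\circ x=x^{\sg_a}=a^{\sg_x}$ is an axis of $A^a$ and of $A^x$. We do not
assume that it is an axis of $A$.

\subsection{Frobenius forms}\label{forms}

A \emph{Frobenius form} is a non-zero symmetric bilinear form with
$(uv,w)=(u,vw)$ for all $u,v,w\in A$. The eigenspaces of an axis $x$ are
pairwise orthogonal for such a form. Hence $\tau_x$ and $\sg_x$ are
isometries, and $(x,v)=\ph_x(v)(x,x)$. It follows from Table \ref{values}
that $(x,x)=(y,y)$ whenever the axes $x$ and $y$ form a pair of type other
than $2B$.

\section{Neighbours of one axis}\label{one}

Here we prove the following statement.

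\begin{proposition}\label{one axis}
Suppose that $a$ is an axis and $x,y\in\cN(a)$. Then either $(x,y)$ has type
$1A$, $2A$, $2B$, $3A$, or $4A$, or it has type $4B$ or $6A$ and its centre
is $a$.
\end{proposition}

Configurations of three axes of this kind are among those examined by
computer by Khasraw, McInroy, and Shpectorov \cite{kms}. We give a direct
argument, which also supplies some details needed later.

Set $B:=A^a$ and $\sg:=\sg_a$. Let $(x_i)$ be the sequence of the pair
$(x,y)$, and let $N$ be its period. Since $\tau_x$ and $\tau_y$ fix $a$,
every $x_i$ is a neighbour of $a$ and so lies in $B$. We compare $(x,y)$ with
the pair $(x^\sg,y)$ of axes of $B$. Let $(w_i)$ be the sequence of the
latter pair and $N'$ its period.

\begin{lemma}\label{twist}
We have $w_i=x_i^\sg$ for even $i$ and $w_i=x_i$ for odd $i$. Consequently,
$N'/\gcd(2,N')=N/\gcd(2,N)$.
\end{lemma}

\begin{proof}
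As $\tau_{x_i}$ fixes $a$, it preserves every eigenspace of $\ad_a$. So it
acts on $B$ and commutes with $\sg$. This means that $x_i$ and $x_i^\sg$ have
the same Miyamoto involution on $B$, and that this involution takes $x_{i-1}$
to $x_{i+1}$ and $x_{i-1}^\sg$ to $x_{i+1}^\sg$. The first claim follows. For
the second, both sides count the distinct terms with odd index.
\end{proof}

\begin{lemma}\label{odd}
If $N>1$ is odd then $(x,y)$ has type $3A$. In this case, $(a\circ x,y)$ has
type $6A$, with centre $a$ and with the same $3A$-vector $u$ as $(x,y)$. In
particular, $au=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{twist}, $N'\in\{N,2N\}$. Since $w_N=x_N=x\neq x^\sg=w_0$, we
have $N'=2N$. No period exceeds six, and so $N=3$ and $(w_0,w_1)$ has type
$6A$. Now we apply Theorem \ref{sakuma}(f). The pair $(w_3,w_1)=(x,y)$ has
type $3A$, and the centre is $w_0\circ w_3=(a\circ x)\circ x=a$.
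\end{proof}

The even periods require two more observations.

\begin{lemma}\label{sum}
$\ph_a(xy)+\ph_a(x^\sg y)=\thi$.
\end{lemma}

\begin{proof}
The element $f=x+x^\sg-\qu a$ lies in $A_0(a)$. The row of $0$ in Table
\ref{law} does not contain $1$, so $\ph_a(fy)=0$. Finally,
$\ph_a(ay)=\ph_a(y)=\frac18$.
\end{proof}

\begin{lemma}\label{third}
Suppose that $w$ is an axis of $B$ and $(y,w)$ has type $2A$. Then
$\ph_a(y\circ w)$ is one of the numbers in Table \ref{values}, and it equals
$1$ only if $y\circ w=a$.
\end{lemma}

\begin{proof}
Both $a$ and $y\circ w=w^{\sg_y}$ are axes of the algebra $B^y$, so Theorem
\ref{sakuma} applies to them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one axis}]
Types $3C$ and $5A$ are excluded by Lemma \ref{odd}. It remains to identify
the centre $z$ in types $4B$ and $6A$. Note that
$\ph_a(x_i)=\ph_a(w_i)=\frac18$ for all $i$.

Suppose that $(x,y)$ has type $4B$. Then $N'=4$ by Lemma \ref{twist}. Since
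$(w_1,w_3)=(x_1,x_3)$ has type $2A$, the pair $(x^\sg,y)$ also has type $4B$,
with the same centre $z=y\circ x_3$. By Theorem \ref{sakuma}(e),
$\ph_a(xy)=\ph_a(x^\sg y)=\frac1{64}\ph_a(z)$. Lemma \ref{sum} gives
$\ph_a(z)=1$, and Lemma \ref{third} gives $z=a$.

Suppose that $(x,y)$ has type $6A$. Then $N'\in\{3,6\}$. If $N'=3$ then
$a\circ x=w_0=w_3=x_3$, and so $z=x\circ x_3=a$. Assume that $N'=6$. The two
pairs share the $3A$-vector $u$ of $(x_1,x_3)$, and $\ph_a(u)=0$ by Lemma
\ref{odd}, applied to $(x_1,x_3)$. Their centres are $z=y\circ x_4$ and
$z'=y\circ w_4$. By Theorem \ref{sakuma}(f),
$$\ph_a(xy)=\tfrac1{64}\left(\ph_a(z)-\tfrac14\right),\qquad
\ph_a(x^\sg y)=\tfrac1{64}\left(\ph_a(z')-\tfrac14\right).$$
Lemma \ref{sum} now yields $\ph_a(z)+\ph_a(z')=\frac52$. This contradicts
Lemma \ref{third}, as all entries of Table \ref{values} are rational numbers
not exceeding $1$.
\end{proof}

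\section{Neighbours of a $3A$ pair}\label{two}

From now on, $(a,b)$ is a pair of type $3A$ with $3A$-vector $u$, and
$c:=b^{\tau_a}$ is the third axis in its sequence. A common neighbour of two
of $a,b,c$ is fixed by their Miyamoto involutions, and so it is a neighbour
of the third. Thus $\cN(a,b)=\cN(a,b,c)$, and all statements below are
symmetric in $a$, $b$, and $c$.

\begin{lemma}\label{hexagon}
Let $x\in\cN(a,b)$. In the algebra $A^x$, the pair $(a\circ x,b)$ has type
$6A$ and centre $x$. Furthermore,
\begin{equation}\label{product}
a(b\circ x+c\circ x)=\tfrac1{32}(x-a\circ x+a-b-c)+\tfrac{45}{1024}u.
\end{equation}
\end{lemma}

\begin{proof}
We apply Lemmas \ref{twist} and \ref{odd} to the axis $x$ and its neighbours
$a$ and $b$. This gives the first claim, and it shows that the sequence of
$(a\circ x,b)$ is
$$a\circ x,\quad b,\quad c\circ x,\quad a,\quad b\circ x,\quad c.$$
The terms next to $a$ are $c\circ x$ and $b\circ x$. Adding the two
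corresponding products from Theorem \ref{sakuma}(f), we obtain
\eqref{product}.
\end{proof}

\begin{lemma}\label{commuting}
Suppose that $x,y\in\cN(a,b)$ form a pair of period two. Then this pair has
type $2A$, and $(a\circ x)y=0$.
\end{lemma}

\begin{proof}
Both $y$ and $a\circ x$ are axes of $A^x$. The involution $\tau_y$ fixes $a$
and $x$, so it fixes $a\circ x$. Hence $(a\circ x,y)$ has type $1A$, $2A$, or
$2B$. Type $1A$ is impossible, since $(y,b)$ has type $2A$ while
$(a\circ x,b)$ has type $6A$. In the case of type $2A$, both $a\circ x$ and
$b$ are neighbours of $y$. By Proposition \ref{one axis}, applied in $A^x$,
the centre of $(a\circ x,b)$ is then $y$. But this centre is $x\neq y$. So
the type is $2B$, that is, $(a\circ x)y=0$.

If $xy=0$ then $\sg_x$ fixes $y$, and so $(ay)^{\sg_x}=(a\circ x)y=0$. This
is impossible, as $ay\neq0$. Therefore, $(x,y)$ has type $2A$.
\end{proof}

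\begin{proof}[Proof of Theorem \ref{main transpositions}]
Let $x,y\in\cN(a,b)$ be distinct. The involutions $\tau_x$ and $\tau_y$ fix
$a$ and $b$, and hence preserve $\cN(a,b)$. In particular, the sequence
$(x_i)$ of $(x,y)$ lies in $\cN(a,b)$.

We go through the list in Proposition \ref{one axis}. In types $4B$ and $6A$,
the centre would be equal to both $a$ and $b$. Type $2B$ is excluded by Lemma
\ref{commuting}, and so is type $4A$, where $(x_0,x_2)$ has type $2B$. This
leaves $2A$ and $3A$. In type $2A$, $\tau_x$ fixes $y$ and so commutes with
$\tau_y$. In type $3A$, we have $y^{\tau_x}=x^{\tau_y}$, whence
$\tau_x\tau_y\tau_x=\tau_y\tau_x\tau_y$ and $(\tau_x\tau_y)^3=1$.
\end{proof}

For part (b) of Theorem \ref{main bound}, we will need two more products.

\begin{lemma}\label{extra}
Let $e\in\cN(a,b)$ and $x\in\cN(a,b,e)$. Then $a(e\circ x)=0$. If, in
addition, $y\in\cN(a,b,e,x)$ then $(e\circ x)y=0$.
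\end{lemma}

\begin{proof}
Set $z:=e\circ x$. We have $(az)^{\sg_e}=(a\circ e)x=0$ by Lemma
\ref{commuting}, so $az=0$. It follows that
$z=z^{\sg_a}=(a\circ e)\circ(a\circ x)$. By Lemma \ref{commuting} again, both
$a\circ e$ and $a\circ x$ lie in $A_0(y)$. Since $A_0(y)$ is a subalgebra, it
contains $z$.
\end{proof}

\section{Two inequalities}\label{inequalities}

For the rest of the paper, $\F=\R$ and $A$ has a positive definite Frobenius
form, scaled so that $(a,a)=1$. By Subsection \ref{forms}, the axes $b$, $c$,
and all axes in $\cN(a,b)$ also have length one. We treat the two parts of
Theorem \ref{main bound} together, using the notation of Table \ref{cases}.
\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
Case&$\cN$&$T$&$\kappa$&$s$&$k_0$&$n_0$\\
\hline\hline
(a)&$\cN(a,b)$&$\{a,b,c\}$&$\frac89$&$352$&$28160$&$31671$\\
\hline
(b)&$\cN(a,b,e)$&$\{a,b,c,e\}$&$\frac45$&$64$&$2816$&$3510$\\
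\hline
\end{tabular}
\end{center}
\caption{The two cases}\label{cases}
\end{table}

Axes $x,y\in\cN$ are called \emph{adjacent} if they form a pair of type $3A$.
For $t\in T$, the inner products are as in Table \ref{products}. Its first
row and first column come from Theorem \ref{sakuma}, the zero comes from
Lemmas \ref{commuting} and \ref{extra}, and the entry $\frac5{256}$ comes
from Lemma \ref{odd}.
\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
&$x=y$&type $2A$&type $3A$\\
\hline\hline
$(x,y)$&$1$&$\frac18$&$\frac{13}{256}$\\
\hline
$(t\circ x,y)$&$\frac18$&$0$&$\frac5{256}$\\
\hline
\end{tabular}
\end{center}
\caption{Inner products for $x,y\in\cN$ and $t\in T$}\label{products}
\end{table}

Let $X$ be a finite subset of $\cN$ and $M$ its adjacency matrix. We write
$I$ for the identity matrix and $J$ for the all-one matrix. The upper
estimate for $M$ comes from the $\qu$-eigenspace of $a$.

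\begin{proposition}\label{upper}
The matrix $8I+\kappa J-M$ is positive semidefinite.
\end{proposition}

\begin{proof}
For $x\in\cN(a,b)$, let $p_x:=x-a\circ x=x-x^{\sg_a}\in A_\qu(a)$. Since
$\sg_a$ is an isometry, $(p_x,p_y)=2(x,y)-2(a\circ x,y)$. In the three
columns of Table \ref{products}, this equals $\frac74$, $\frac14$, and
$\frac1{16}$.

Let $h$ be the component of $b$ in $A_\qu(a)$, and let
$\lm:=(a,b)=\frac{13}{256}$. The component of $b$ in $A_\thi(a)$ is
$\frac12(b-c)$, of squared length $\frac12(1-\lm)$. Hence
$$\lm=(a,bb)=(ab,b)=\lm^2+\tfrac14(h,h)+\tfrac1{64}(1-\lm),$$
and so $(h,h)=4(1-\lm)(\lm-\frac1{64})=3^7/2^{14}$. By Lemma \ref{hexagon},
$$(p_x,h)=(p_x,b)=\tfrac18-\tfrac5{256}=\tfrac{27}{256}.$$
Let $r_x$ be the projection of $p_x$ onto $h^\perp$. Then
$$(r_x,r_y)=(p_x,p_y)-\frac{(27/256)^2}{3^7/2^{14}}=(p_x,p_y)-\frac1{12},$$
which takes the values $\frac53$, $\frac16$, and $-\frac1{48}$. So the Gram
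matrix of the vectors $r_x$, $x\in X$, is $\frac3{16}(8I+\frac89J-M)$. This
settles case (a).

In case (b), we project further onto $r_e^\perp$. As $(r_x,r_e)=\frac16$ for
all $x\in X$, every entry of the Gram matrix decreases by
$\frac1{36}\cdot\frac35=\frac3{16}\cdot\frac4{45}$. It remains to note that
$\frac89-\frac4{45}=\frac45$.
\end{proof}

The lower estimate comes from vectors annihilated by all of $T$. They are
analogues of differences of the commutant Virasoro vectors used in
\cite{ly}.

\begin{proposition}\label{lower}
If $\xi\in\R^X$ and $\sum_x\xi_x=0$ then $\xi^\top M\xi\geq-s\,\xi^\top\xi$.
\end{proposition}

\begin{proof}
Set $\ell:=\xi^\top\xi$ and $m:=\xi^\top M\xi$, and consider
$$v:=\sum_{x\in X}\xi_xx,\qquad v_t:=\sum_{x\in X}\xi_x(t\circ x)\quad
(t\in T).$$
Since the coefficients sum to zero, all terms independent of $x$ cancel in
the following computations. Table \ref{products} gives
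\begin{equation}\label{norms}
256(v,v)=224\ell-19m,\qquad 256(v_t,v)=32\ell+5m.
\end{equation}
The products in the algebra $2A$ give
\begin{equation}\label{action}
tv=\tfrac18(v-v_t)=-tv_t,
\end{equation}
and \eqref{product} gives $a(v_b+v_c)=\thi(v-v_a)$.

In case (a), let $q:=3v+4(v_a+v_b+v_c)$. Then
$$aq=\left(\tfrac38-\tfrac48+\tfrac4{32}\right)(v-v_a)=0.$$
By symmetry, $tq=0$ for all $t\in T$. So, by \eqref{action},
$(q,v-v_t)=8(q,tv)=8(tq,v)=0$. Therefore, $(q,q)=15(q,v)$, and so
$(q,v)\geq0$. On the other hand, by \eqref{norms},
$$256(q,v)=3(224\ell-19m)+12(32\ell+5m)=3(352\ell+m).$$
Thus $m\geq-352\ell$.

In case (b), let $q':=q+3v_e$. For $t\in\{a,b,c\}$, we have $tv_e=0$ by Lemma
\ref{extra} and $ev_t=0$ by Lemma \ref{commuting}. Also, $e(v+v_e)=0$ by
\eqref{action}. Hence $tq'=0$ for all $t\in T$. As above, this implies that
$(q',q')=18(q',v)$, and so $(q',v)\geq0$. Finally,
$$256(q',v)=3(352\ell+m)+3(32\ell+5m)=18(64\ell+m),$$
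and so $m\geq-64\ell$.
\end{proof}

\section{The bounds}\label{bounds}

Let $D$ be a class of $\cN$. Adjacent axes $x,y\in D$ lie on a unique
\emph{line} $\{x,y,z\}$, where $z=y^{\tau_x}=x^{\tau_y}$. The involution
$\tau_x$ is an automorphism of the graph on $D$. It interchanges the other
two points on every line through $x$, and it fixes all remaining points.

\subsection{Finiteness}

The first lemma collects standard facts about $3$-transpositions. We include
the short proofs to make it clear that no classification is involved.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item[(a)] If a point outside a line is adjacent to one point of the line,
then it is adjacent to at least two.
\item[(b)] The graph on $D$ is regular, of diameter at most two.
\item[(c)] If its valency $k$ is finite, then every edge lies in at least
$\frac k2$ triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
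Let $\{x,y,z\}$ be a line. If a point $w$ outside it is adjacent to neither
$y$ nor $z$, then $\tau_w$ fixes $y$ and $z$, and hence also
$x=y^{\tau_z}$. This is (a).

Since $\tau_z$ interchanges $x$ and $y$ and $D$ is connected, $G_D$ is
transitive on $D$. Suppose that $w,x,y,w'$ is a path whose ends are at
distance three. By (a), both $w$ and $w'$ are adjacent to $z$, a
contradiction. This proves (b).

By (a), each of the $k-2$ points adjacent to $x$ and outside the line is
adjacent to $y$ or to $z$. The involution $\tau_x$ permutes these points and
interchanges $y$ and $z$. So at least half of them are adjacent to $y$.
Counting also $z$, we obtain (c).
\end{proof}

\begin{lemma}\label{finite}
The class $D$ is finite.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{geometry}(b), some point $x$ lies on infinitely many
lines $\{x,y_i,z_i\}$, $i=1,2,\ldots$. For $i<j$, the point $y_i$ is adjacent
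to both $y_j$ and $z_j$, or to $y_j$ only, or to $z_j$ only. Applying
$\tau_x$, we see that this determines all edges between $\{y_i,z_i\}$ and
$\{y_j,z_j\}$. By Ramsey's theorem, we may assume that the same alternative
holds for all $i<j$. Consider the first $r$ lines.

In the first alternative, $y_1,\ldots,y_r$ are pairwise adjacent, and
Proposition \ref{upper}, applied to the all-one vector, gives
$r-1\leq8+\kappa r$. In the other two, let $\xi$ take the value $1$ on each
$y_i$ and $-1$ on each $z_i$. Then $\xi$ has sum zero, and
$\xi^\top M\xi/\xi^\top\xi$ equals $r-2$ or $-r$, respectively. By
Propositions \ref{upper} and \ref{lower}, this ratio lies in $[-s,8]$. In
each case we have a contradiction for large $r$.
\end{proof}

\subsection{Counting}

Let $n:=|D|$ and let $k$ be the valency of $D$. From now on, $M$ is the
adjacency matrix of $D$, and $\theta_1,\ldots,\theta_{n-1}$ are its
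eigenvalues on the space of vectors with sum zero. Propositions \ref{upper}
and \ref{lower} say that
\begin{equation}\label{spectrum}
-s\leq\theta_i\leq8\quad\mbox{for all }i,\qquad k-8\leq\kappa n.
\end{equation}
From $\tr M=0$ and $\tr M^2=nk$, we also have
\begin{equation}\label{traces}
\sum_i\theta_i=-k,\qquad\sum_i\theta_i^2=nk-k^2.
\end{equation}

\begin{proposition}\label{count}
We have $n\leq n_0$. If $n=n_0$ then $k=k_0$ and every $\theta_i$ is equal
to $8$ or $-s$.
\end{proposition}

\begin{proof}
Suppose that $n\geq n_0$. We first show that the graph is dense. By Lemma
\ref{geometry}(b), $n\leq k^2+1$, and so $k\geq60$. By Lemma
\ref{geometry}(c), $\tr M^3\geq\frac12nk^2$. Since
$\theta_i^3\leq8\theta_i^2$, it follows that
$$\tfrac12nk^2\leq k^3+8(nk-k^2),$$
that is, $n(k-16)\leq2k(k-8)$. As $k\geq32$, this implies that $n\leq3k$. In
both rows of Table \ref{cases} we have $n_0\geq51s$, and so
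\begin{equation}\label{dense}
k\geq17s.
\end{equation}

Next, by \eqref{spectrum} and \eqref{traces},
\begin{equation}\label{lp}
0\leq\sum_i(8-\theta_i)(\theta_i+s)=(k-8)(k+s)-n(k-8s).
\end{equation}
Since $k-8\leq\kappa n$, this gives $k-8s\leq\kappa(k+s)$. Equivalently,
$$k\leq\frac{8+\kappa}{1-\kappa}\,s.$$
The right side is $80\cdot352=28160$ in case (a) and $44\cdot64=2816$ in case
(b). Thus $k\leq k_0$.

By \eqref{dense}, $k-8s>0$, and so \eqref{lp} can be written as $n\leq g(k)$,
where
$$g(k):=\frac{(k-8)(k+s)}{k-8s}=(k-8s)+17s-8+\frac{72s(s-1)}{k-8s}.$$
The function $g$ is strictly increasing for $k\geq17s$, because there
$(k-8s)^2\geq81s^2>72s(s-1)$. Hence $n\leq g(k)\leq g(k_0)$. In the two
cases, $g(k_0)$ equals
$$\frac{28152\cdot28512}{25344}=31671\qquad\mbox{and}\qquad
\frac{2808\cdot2880}{2304}=3510.$$
So $g(k_0)=n_0$. We conclude that $n=n_0$, that $k=k_0$, and that equality
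holds in \eqref{lp}. Every summand in \eqref{lp} is non-negative, and
therefore each of them vanishes.
\end{proof}

\subsection{The case of equality}

The \emph{diagram} of a class of $3$-transpositions is the graph in which
non-commuting involutions are adjacent. The class is \emph{irreducible} if no
two vertices of its diagram have the same open neighbourhood or the same
closed neighbourhood. We use Fischer's theorem in the following form; see
also \cite[Section 2]{gs}, and \cite{hs} for the class sizes.

\begin{theorem}[\cite{f,ch}]\label{fischer}
Suppose that a finite group $G$ is generated by an irreducible conjugacy
class of $n>1$ $3$-transpositions. Then one of the following holds:
\begin{enumerate}
\item[(1)] $G/Z(G)$ is a symmetric group and $n=\binom m2$;
\item[(2)] $G/Z(G)$ is symplectic over $\F_2$ and $n=4^m-1$;
\item[(3)] $G/Z(G)$ is orthogonal over $\F_2$ and $n=2^{m-1}(2^m\pm1)$;
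\item[(4)] $G/Z(G)$ is unitary over $\F_4$ and
$n=\frac13(2^m-(-1)^m)(2^{m-1}+(-1)^m)$;
\item[(5)] $G/Z(G)$ is orthogonal over $\F_3$ and $n=\frac123^j(3^m\pm1)$,
where $j\in\{m-1,m\}$;
\item[(6)] $G/Z(G)$ is $O_8^+(2){:}S_3$, $O_8^+(3){:}S_3$, $Fi_{22}$,
$Fi_{23}$, or $Fi_{24}$, and $n$ is $360$, $3240$, $3510$, $31671$, or
$306936$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main bound}]
The bounds are given by Lemma \ref{finite} and Proposition \ref{count}.
Suppose that $n=n_0$. Two points of $D$ with the same open neighbourhood
would give the eigenvalue $0$ of $M$, and two points with the same closed
neighbourhood would give the eigenvalue $-1$. By Proposition \ref{count},
neither occurs. The points adjacent to $x$ are exactly those moved by
$\tau_x$, and so the map $x\mapsto\tau_x$ is injective on $D$. Its image is
an irreducible class of $n_0$ $3$-transpositions in $G_D$. This group is
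finite by Dietzmann's lemma, being generated by a finite normal set of
involutions. So Theorem \ref{fischer} applies.

We have $\binom{84}2<3510<\binom{85}2$ and
$\binom{252}2<31671<\binom{253}2$, which excludes (1). Neither $3511$ nor
$31672$ is a power of $4$, which excludes (2). Neither value of $n_0$ is
divisible by $4$, which excludes (3). In (4), the values for $m=7,8,9$ are
$2709$, $10965$, and $43605$. In (5), the factorizations
$2\cdot3510=3^3\cdot260$ and $2\cdot31671=3^4\cdot782$ would require $260$ or
$782$ to differ by one from a power of $3$, which is not the case. Hence we
are in (6), and $G_D/Z(G_D)$ is as claimed.

Finally, in the Griess algebra, the axes of the $31671$ transpositions of
$Fi_{23}$ form a connected subset of $\cN(a,b)$; see \cite{ly}. Each of these
transpositions commutes with $3510$ others, which form a single class in its
centralizer $2{\cdot}Fi_{22}$. So both bounds are attained.
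\end{proof}

\subsection{Discussion}

By Theorem \ref{main bound}, the construction yields only finitely many
groups $G_D/Z(G_D)$. The inequalities also restrict how different classes
can occur together.

\begin{corollary}
At most one class of $\cN$ has valency greater than $8$. In particular, all
classes but one have at most $65$ elements.
\end{corollary}

\begin{proof}
Suppose that two classes $D_1$ and $D_2$ have valency greater than $8$. The
vector $\xi$ equal to $|D_2|$ on $D_1$ and to $-|D_1|$ on $D_2$ has sum zero
and satisfies $\xi^\top M\xi>8\,\xi^\top\xi$, where $M$ is the adjacency
matrix of $D_1\cup D_2$. This contradicts Proposition \ref{upper}. The second
claim follows from Lemma \ref{geometry}(b).
\end{proof}

Our proof of Theorem \ref{main transpositions} depends on the list of
Norton--Sakuma algebras. It says nothing about positive characteristic or
about the fusion laws $\cM(\alpha,\beta)$ with other parameters. For these,
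one can call two axes neighbours when they generate the $3$-dimensional
Matsuo algebra with parameter $\alpha$.

\begin{question}
For which $(\alpha,\beta)$, and over which fields, does the analogue of
Theorem \ref{main transpositions} hold?
\end{question}

The largest Fischer group appears in the Monster in a different way. Its
transpositions correspond to the subalgebras of type $3A$ sharing a given
$3A$-vector, and our inequalities do not apply to these.

\begin{question}
Is there a similar extremal characterization of $Fi_{24}$ and of the number
$306936$?
\end{question}

\end{document}
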